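\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\D}{\mathcal D}
\newcommand{\SSp}{\mathscr S}
\newcommand{\tos}{\xrightarrow{\sigma}}
\newcommand{\tor}{\xrightarrow{\rho}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\title[A short derivation of viscoelastic von K\'arm\'an beam theories]{A short derivation of one-dimensional viscoelastic von K\'arm\'an theories from thin-walled beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

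\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedrich and Machill that time-discrete and time-continuous evolutions of a nonlinear Kelvin--Voigt thin-walled beam converge to a one-dimensional gradient flow of von K\'arm\'an type. Energy and dissipation are expressed through the Green--St.\,Venant strain, which is a quadratic polynomial in the deformation. The lower semicontinuity of the slopes then reduces to computing one difference quotient, and the same computation handles the time-discrete scheme. Apart from textbook analysis, the proof uses only the geometric rigidity estimate on a cube and Korn's inequality on a fixed box. It also gives uniqueness of the limit.
\end{abstract}

\maketitle

\section{Introduction}

Thin bodies are usually described by plate and beam equations, and it is a basic problem to justify these equations from three-dimensional continuum mechanics. In elastostatics, the rigidity estimate of {\sc Friesecke, James, and M\"uller} \cite{FJM02} led to a hierarchy of plate theories \cite{FJM06}. The corresponding hierarchy for thin-walled beams, whose height $\delta$ is much smaller than their width $h$, is due to {\sc Freddi, Mora, and Paroni} \cite{FMP12,FMP13}. This paper concerns the viscoelastic counterpart of the latter result.

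The starting point is the quasistatic Kelvin--Voigt system for a second-grade material,
\begin{equation}\label{eq:3D}
-\operatorname{div}\Big(\partial_FW(\nabla w)-\zeta\operatorname{div}\partial_ZP(\nabla^2w)+\partial_{\dot F}R(\nabla w,\partial_t\nabla w)\Big)=f^{3D}e_3 ,
\end{equation}
with frame-indifferent elastic and viscous stresses. Following \cite{MOS,FK18}, it is treated as a gradient flow with respect to a dissipation distance. In this framework, {\sc Friedrich and Kru\v z\'ik} \cite{FK20} derived a plate model, and {\sc Friedrich and Machill} \cite{FM22} reduced the plate to a ribbon. In \cite{FM23}, the latter authors proved that the simultaneous limit $\delta\ll h\to0$ of \eqref{eq:3D} is
\begin{equation}\label{eq:1D}
\begin{aligned}
n'&=0,&\big(C^0_W\xi_2''+C^0_D\partial_t\xi_2''\big)''&=0,\\
\tfrac1{12}\big(C^0_W\xi_3''+C^0_D\partial_t\xi_3''\big)''-r(n\xi_3')'&=f,\qquad&\big(C^*_W\theta'+C^*_D\partial_t\theta'\big)'&=0 .
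\end{aligned}
\end{equation}
Here $\xi_1,\xi_2,\xi_3$ are displacements, $\theta$ is a twist, and $n=(C^0_W+C^0_D\partial_t)(\xi_1'+\frac r2|\xi_3'|^2)$ is the axial force. Our aim is a simpler proof of their main theorem \cite[Theorem 2.3]{FM23}, with all its assertions and with external forces included.

The proof in \cite{FM23} verifies the hypotheses of abstract convergence theorems for gradient flows \cite{SS,Serfaty,Ortner}. Its hardest part is the lower semicontinuity of the local slopes. Strains are measured there relative to a field of approximating rotations. Perturbing a deformation therefore requires the construction of a new rotation field and an expansion of the resulting strain. This is combined with a generalized convexity property of the limit model taken from \cite{FM22}. The proof also draws on the static analysis in \cite{FMP13}, on a separate argument fixing the rotations at the clamped ends, and on a generalized Korn inequality.

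Our argument rests on three observations.

\emph{No rotations are needed to measure strain.} Energy and dissipation depend on $F$ only through $F^\top F$, and
\[
(F+sK)^\top(F+sK)-F^\top F=2s\sym(F^\top K)+s^2K^\top K .
\]
Thus the change of strain along a straight line is known exactly. Along suitable lines, the difference quotients of energy and distance converge to their one-dimensional counterparts for \emph{every} null sequence of step sizes (Proposition \ref{prop:quotient}). Since the limit model is a smooth gradient flow on an affine Hilbert space, this gives the lower bound for the slopes.

\emph{The step size can be the time step.} With this choice, the same lines provide competitors in the incremental problem and give the sharp discrete energy inequality. We need no variational interpolants, and we do not need the three-dimensional slope to be an upper gradient.

\emph{The clamped beam can be prolonged by an affine map.} After this extension, Poincar\'e's inequality takes care of the boundary conditions in the rigidity estimate. Compactness then has a short direct proof.

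Several ingredients have precedents. The rigidity argument on small cubes goes back to \cite{FJM02,FJM06}. The limiting variables and our test fields are those of \cite{FMP13}, in the form used in \cite{FM23}, and additive perturbations by such fields appear in \cite{FK20,FM23}. On a fixed domain, {\sc Machill} \cite{Machill} bounds slopes from below along straight lines. The final energy argument is that of {\sc Sandier and Serfaty} \cite{SS}. For the discrete scheme, the idea of replacing the slope by a Moreau--Yosida quotient is due to {\sc Flei\ss ner} \cite{Fleissner}. We include the few lines of these arguments that we need.

Two related works treat other geometries. For plates, {\sc Badal, Friedrich, and Machill} \cite{BFM} pass to the limit in the weak formulation, using a generalized Korn inequality on thin domains. For rods in the bending regime, {\sc Neukamm and Richter} \cite{NR} measure strain by $\sqrt{F^\top F}$, use a multiplicative ansatz and third gradients, and obtain a unique limit, which they relate to a gradient flow in a Hilbert space.

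Section \ref{sec:model} contains the setting and the theorem, and Section \ref{sec:flows} the notions of solution. The rigidity estimate is proved in Section \ref{sec:rigidity}, and elementary properties of the two models in Section \ref{sec:properties}. Section \ref{sec:limit} treats compactness and the slopes. The proof is completed in Section \ref{sec:proof}.

\subsection*{Notation}
The parameter $h$ runs through a null sequence and is always assumed small. Constants $c,C>0$ do not depend on $h$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $H^k=W^{k,2}$. Functions on $I$ are also regarded as functions on $\Omega$. Statement numbers in \cite{FM23} refer to the arXiv version.

\section{The model and main result}\label{sec:model}

\subsection{The three-dimensional model}
Let $I=(-\frac l2,\frac l2)$, $\omega=(-\frac12,\frac12)^2$, $\Omega=I\times\omega$, and $\Gamma=\partial I\times\omega$. Let $\delta=\delta_h$, $\eps=\eps_h$, and $\zeta=\zeta_h$ be positive null sequences. The beam is $\Delta\Omega$, where $\Delta=\operatorname{diag}(1,h,\delta)$, and we work on $\Omega$. We set $\id_h(x)=\Delta x$ and denote by $\nabla_h$ and $\nabla_h^2$ the gradient and the Hessian formed with the derivatives $(\partial_1,h^{-1}\partial_2,\delta^{-1}\partial_3)$. For a fixed $p>3$ we assume
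\begin{equation}\label{eq:scaling}
\frac\delta h\to0,\qquad r_h:=\frac{\eps}{\delta^2}\to r\in[0,\infty),\qquad\liminf_{h\to0}\frac{\zeta}{\eps^2}>0,\qquad\frac{\zeta}{\eps^2}\Big(\frac\eps\delta\Big)^p\to0 .
\end{equation}
In particular, $\eps/\delta\to0$. The vertical forces $f^{3D}_h\in L^2(I)$ satisfy $f_h:=f^{3D}_h/(\eps\delta)\rightharpoonup f$ in $L^2(I)$.

\subsection*{Energy and dissipation}
We make the following assumptions on the densities.
\begin{itemize}
\item[(W)] $W\colon\R^{3\times3}\to[0,\infty]$ is continuous and is $C^2$ near $\Id$. Moreover, $W(\Id)=0$, $W(QF)=W(F)$ for $Q\in SO(3)$, and $W(F)\ge c\dist^2(F,SO(3))$.
\item[(P)] $P\in C^1(\R^{3\times3\times3})$ satisfies $c|Z|^p\le P(Z)\le C|Z|^p$ and $|\partial_ZP(Z)|\le C|Z|^{p-1}$.
\item[(D)] $D$ is a pseudometric on $GL_+(3)$ with $D(Q_1F_1,Q_2F_2)=D(F_1,F_2)$ for $Q_1,Q_2\in SO(3)$. Its square is $C^2$ near $(\Id,\Id)$, and $\partial^2_{F_1}D^2(\Id,\Id)[G,G]\ge c|\sym G|^2$.
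\end{itemize}
The stored energy, the total energy, and the dissipation distance are
\begin{gather*}
\mathcal I_h(y)=\frac1{\eps^2}\int_\Omega W(\nabla_hy)+\frac\zeta{\eps^2}\int_\Omega P(\nabla_h^2y),\qquad
\phi_h(y)=\mathcal I_h(y)-\frac1{\eps^2}\int_\Omega f^{3D}_hy_3,\\
\D_h(y,w)=\frac1\eps\Big(\int_\Omega D^2(\nabla_hy,\nabla_hw)\Big)^{1/2}.
\end{gather*}
Outside $GL_+(3)\times GL_+(3)$ we let $D$ be zero on the diagonal and infinite elsewhere. By Lemma \ref{lem:3D}(i) below, this convention is immaterial.

\subsection*{Clamped boundary conditions}
For $q=(\xi_1,\xi_2,\xi_3,\theta)\colon I\to\R^4$, the associated Bernoulli--Navier displacement is
\[
u_q=(\xi_1-x_2\xi_2'-x_3\xi_3',\ \xi_2,\ \xi_3).
\]
Fix $\hat\xi_1\in W^{2,p}(I)$ and $\hat\xi_2,\hat\xi_3\in W^{3,p}(I)$, and put $\hat q=(\hat\xi_1,\hat\xi_2,\hat\xi_3,0)$. The admissible deformations and their sublevels are
\[
\SSp_h=\{y\in W^{2,p}(\Omega;\R^3):\ y=\id_h+\eps\Delta^{-1}u_{\hat q}\text{ on }\Gamma\},\qquad\SSp_{h,M}=\{y\in\SSp_h:\ \phi_h(y)\le M\}.
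\]

\subsection{Limiting variables}
Let $V=H^1(I)\times H^2(I)\times H^2(I)\times H^1(I)$, let $V_0$ be the closure of $C_c^\infty(I;\R^4)$ in $V$, and let $\SSp_0=\hat q+V_0$. Throughout, we write $q=(\xi_1,\xi_2,\xi_3,\theta)$ for states and $v=(\eta_1,\eta_2,\eta_3,\vartheta)$ for directions.

The scaled displacement and the twist of $y^h\in\SSp_h$ are
\[
u^h=\frac1\eps\Delta(y^h-\id_h),\qquad
\theta^h=\frac6\eps\int_\omega\Big(\frac\delta hx_2y^h_3-x_3y^h_2\Big)=\frac6h\int_\omega\big(x_2u^h_3-x_3u^h_2\big).
\]
Note that $\phi_h(y^h)=\mathcal I_h(y^h)-\int_\Omega f_hu^h_3$. We write $y^h\tos q$ if
\[
u^h\rightharpoonup u_q\text{ in }H^1(\Omega;\R^3),\qquad u^h_3\to\xi_3\text{ in }H^1(\Omega),\qquad\theta^h\rightharpoonup\theta\text{ in }H^1(I).
\]
We write $y^h\tor q$ if, in addition, $u^h\to u_q$ strongly in $H^1(\Omega;\R^3)$. These are the convergences $\pi\sigma$ and $\pi\rho$ of \cite{FM23}, where $q$ appears as the pair $(u_q,\theta)$.

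\subsection{Quadratic forms and compatibility condition}
By (W) and (D), the forms
\[
Q_W(G)=\partial_F^2W(\Id)[G,G],\qquad Q_D(G)=\tfrac12\partial^2_{F_1}D^2(\Id,\Id)[G,G]
\]
are positive definite on $\R^{3\times3}_{\rm sym}$. For $S=W,D$, let $\|E\|_S^2=\int_\Omega Q_S(E)$, and let $\langle\cdot,\cdot\rangle_S$ be the corresponding scalar product on $L^2(\Omega;\R^{3\times3}_{\rm sym})$. The compatibility condition of \cite{FM23} says that, for $S=W,D$ and symmetric $G$,
\begin{equation}\tag{H}\label{H}
Q_S(G)=C^0_S\,G_{11}^2+C^*_S\,G_{12}^2+Q^*_S(G_{22},G_{13},G_{23},G_{33})
\end{equation}
with constants $C^0_S,C^*_S>0$ and a quadratic form $Q^*_S$. The reduced forms of \cite{FM23} are then $Q^0_S(a)=C^0_Sa^2$ and $Q^1_S(a,b)=C^0_Sa^2+C^*_Sb^2$.

\subsection{The one-dimensional model}
For $q\in V$ we define
\[
L_0(q)=\begin{pmatrix}\xi_1'-x_2\xi_2''-x_3\xi_3''&-x_3\theta'&0\\-x_3\theta'&0&0\\0&0&0\end{pmatrix},\qquad E_0(q)=L_0(q)+\frac r2|\xi_3'|^2e_1\otimes e_1 .
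\]
The limiting energy and distance on $\SSp_0$ are
\[
\phi_0(q)=\frac12\|E_0(q)\|_W^2-\int_If\xi_3,\qquad\D_0(q,\tilde q)=\|E_0(q)-E_0(\tilde q)\|_D .
\]
Integration over $\omega$ gives the expressions in \cite{FM23}. For instance,
\[
\phi_0(q)=\frac12\int_IQ^0_W\Big(\xi_1'+\frac r2|\xi_3'|^2\Big)+\frac1{24}\int_I\big(Q^0_W(\xi_2'')+Q^1_W(\xi_3'',\theta')\big)-\int_If\xi_3 .
\]

\subsection{Main convergence result}
For $q_0\in\SSp_0$, let $\mathcal B(q_0)$ be the set of sequences $y^h_0\in\SSp_h$ with $y^h_0\tos q_0$ and $\phi_h(y^h_0)\to\phi_0(q_0)$. Time-discrete solutions and curves of maximal slope are defined in Section \ref{sec:flows}.

\begin{theorem}[Convergence to the one-dimensional system]\label{thm:main}
Assume \eqref{eq:scaling}, {\rm(W), (P), (D)}, and \eqref{H}, and let $q_0\in\SSp_0$.
\begin{itemize}
\item[(i)] {\rm(Initial data)} The set $\mathcal B(q_0)$ is not empty.
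\item[(ii)] {\rm(Discrete solutions)} Let $(y^h_0)_h\in\mathcal B(q_0)$ and $\tau_h\to0$. Let $y^h$ be a time-discrete solution with step $\tau_h>0$ and $y^h(0)=y^h_0$. Then there is a curve of maximal slope $q\colon[0,\infty)\to\SSp_0$ for $\phi_0$ with $q(0)=q_0$ such that
\[
y^h(t)\tor q(t)\qquad\text{and}\qquad\phi_h(y^h(t))\to\phi_0(q(t))\qquad\text{for all }t\ge0 .
\]
\item[(iii)] {\rm(Continuous solutions)} The same holds if $y^h$ is a curve of maximal slope for $\phi_h$ with $y^h(0)=y^h_0$.
\end{itemize}
Moreover, $q$ is the only curve of maximal slope for $\phi_0$ starting from $q_0$, and it is a weak solution of \eqref{eq:1D}.
\end{theorem}

\begin{rem}[Comparison with \cite{FM23}]
Our hypotheses follow from those of \cite[Theorem 2.3]{FM23}. That paper also assumes $C^3$-regularity and convexity and frame indifference of $P$. In place of the third condition in \eqref{eq:scaling}, it assumes the stronger condition $\liminf\zeta\eps^{-2}(\eps/\delta)^{\alpha p}>0$ for an exponent $\alpha<1$, which is understood to be positive, since $(\eps/\delta)^\alpha$ serves as a small quantity. Convergence is stated there along subsequences. The existence of three-dimensional solutions is a separate result \cite[Proposition 2.1]{FM23}, which we neither use nor reprove.
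\end{rem}

\section{Metric gradient flows}\label{sec:flows}

\subsection{Definitions}
We use the terminology of \cite[Chapter 1]{AGS}. Let $\phi$ be a functional on a space with a (pseudo)metric $\D$. A curve $y$ is locally absolutely continuous if $\D(y(s),y(t))\le\int_s^tm$ for all $s\le t$ and some locally integrable $m$. The smallest such $m$ is the metric derivative $|y'|(t)=\lim_{s\to t}\D(y(s),y(t))/|s-t|$, which exists for a.e.\ $t$ \cite[Theorem 1.1.2]{AGS}.

\begin{definition}[Slopes and curves of maximal slope]
The local slope of $\phi$ is
\[
|\partial\phi|(y)=\limsup_{0<\D(y,w)\to0}\frac{(\phi(y)-\phi(w))^+}{\D(y,w)} .
\]
It is a strong upper gradient if, along every locally absolutely continuous curve $y$, the function $|\partial\phi|(y)$ is Borel and $|\phi(y(t))-\phi(y(s))|\le\int_s^t|\partial\phi|(y)\,|y'|$ for $s\le t$.

A locally absolutely continuous curve $y$ on $[0,\infty)$ is a curve of maximal slope if $|\partial\phi|(y)$ is Borel, $\phi(y)$ is nonincreasing, and
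\[
\frac{\rm d}{{\rm d}t}\phi(y)\le-\frac12|y'|^2-\frac12|\partial\phi|^2(y)\qquad\text{a.e.}
\]
\end{definition}

Only competitors of lower energy contribute to the slope, so it makes no difference whether $|\partial\phi_h|$ is computed in $\SSp_h$ or in a sublevel.

A \emph{time-discrete solution} with step $\tau>0$ is given by $y(0)=Y^0$ and $y(t)=Y^n$ for $t\in((n-1)\tau,n\tau]$, where $Y^n$ minimizes $\phi_h+\frac1{2\tau}\D_h^2(Y^{n-1},\cdot)$ over $\SSp_h$.

\subsection{One energy inequality for both kinds of solution}
For $y\in\SSp_h$ of finite energy, define the nonnegative quantities
\[
g_{h,\tau}(y)=\sup_{w\in\SSp_h}\Big\{\frac{\phi_h(y)-\phi_h(w)}\tau-\frac{\D_h^2(y,w)}{2\tau^2}\Big\}\quad(\tau>0),\qquad g_{h,0}(y)=\frac12|\partial\phi_h|^2(y).
\]
For a time-discrete solution and $t\in((n-1)\tau,n\tau]$, $n\ge1$, put
\[
[t]=n\tau,\qquad\underline y(t)=Y^{n-1},\qquad m(t)=\D_h(Y^{n-1},Y^n)/\tau ,
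\]
and let $[0]=0$. For a curve of maximal slope, put $\tau=0$, $[t]=t$, $\underline y=y$, and $m=|y'|$. In both cases, for $0\le s\le t$,
\begin{gather}
\D_h(y(s),y(t))\le\int_{[s]}^{[t]}m,\label{eq:speed}\\
\phi_h(y(t))+\int_0^{[t]}\Big(\frac12m^2+g_{h,\tau}(\underline y)\Big)\le\phi_h(y(0)).\label{eq:EDI}
\end{gather}
For a curve of maximal slope, this follows by integrating the definition. In the discrete case, \eqref{eq:speed} is the triangle inequality. Moreover, $Y^n$ attains the supremum defining $g_{h,\tau}(Y^{n-1})$, and summing these identities over $n$ gives \eqref{eq:EDI}.

\section{Geometric rigidity}\label{sec:rigidity}

We use two known inequalities. The first is the rigidity estimate \cite[Theorem 3.1]{FJM02}: there is a constant $C$ such that, for every cube $U\subset\R^3$ and every $w\in H^1(U;\R^3)$,
\begin{equation}\label{eq:FJM}
\min_{R\in SO(3)}\int_U|\nabla w-R|^2\le C\int_U\dist^2(\nabla w,SO(3)).
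\end{equation}
The second is Korn's inequality \cite[Section 6.3]{Ciarlet}: $\|u\|_{H^1(\Omega)}\le C\|\sym\nabla u\|_2$ for all $u\in H^1(\Omega;\R^3)$ vanishing on $\Gamma$.

With a deformation $y$ we associate the scaled displacement gradient, linear strain, and Green--St.\,Venant strain,
\[
A_h(y)=\frac\delta\eps(\nabla_hy-\Id),\qquad L_h(y)=\frac1\delta\sym A_h(y),\qquad E_h(y)=\frac1{2\eps}\big(\nabla_hy^\top\nabla_hy-\Id\big).
\]
For a sequence $y^h$ we abbreviate them by $A^h,L^h,E^h$. They satisfy
\begin{equation}\label{eq:ALE}
E^h=L^h+\frac{r_h}2(A^h)^\top A^h,\qquad A^h=\delta\,\Delta^{-1}\nabla u^h\Delta^{-1},\qquad\sym\nabla u^h=\Delta L^h\Delta .
\end{equation}

\begin{lemma}[Rigidity of the clamped beam]\label{lem:rigidity}
Let $y\in\SSp_h$, $A=A_h(y)$, and $\Lambda=(1+\mathcal I_h(y))^{1/2}<\infty$. There is $B\in H^1(\Omega;\R^{3\times3})$, independent of $x_3$, such that
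\[
\frac1\delta\|A-B\|_2+\|B\|_{H^1}+\frac1h\|\partial_2B\|_2\le C\Lambda,\qquad\|B\|_\infty\le\|A\|_\infty+C .
\]
\end{lemma}

\begin{proof}
Extend $y$ continuously to $\Omega'=(-\frac l2,l)\times\omega$ by setting
\[
y(x)=y(\tfrac l2,x_2,x_3)+(x_1-\tfrac l2)\big(1,\ \tfrac\eps h\hat\xi_2'(\tfrac l2),\ \tfrac\eps\delta\hat\xi_3'(\tfrac l2)\big)\qquad\text{for }x_1>\tfrac l2 .
\]
By the boundary condition, $A$ is constant and skew-symmetric on $\Omega'\setminus\Omega$, with $|A|\le C$. There we have
\[
\dist(\nabla_hy,SO(3))\le\big|\Id+\tfrac\eps\delta A-\exp(\tfrac\eps\delta A)\big|\le C\eps^2/\delta^2\le C\eps .
\]
Together with (W), this gives $\int_{\Omega'}\dist^2(\nabla_hy,SO(3))\le C\eps^2\Lambda^2$.

Cover $\Omega'$ by boxes $U\subset\Omega'$ for which $\Delta U$ is a cube of side $\delta$. In each of the first two directions, shift consecutive boxes by half a side and place the last one flush with the boundary. The overlap is bounded. The functions $x\mapsto\dist(\Delta x,\Delta(\Omega'\setminus U))$ do not depend on $x_3$, and their sum is at least $\delta/4$. Dividing by the sum, we get a partition of unity $(\chi_U)$ on $\Omega'$ with $\chi_U=0$ outside $U$ and $|\nabla_h\chi_U|\le C/\delta$.

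Let $A_U$ be the mean of $A$ over $U$, and let $B=\sum_U\chi_UA_U$. The bound on $\|B\|_\infty$ is clear. Since the mean is the best constant approximation in $L^2$, \eqref{eq:FJM} yields
\[
\int_U|A-A_U|^2\le C\frac{\delta^2}{\eps^2}\int_U\dist^2(\nabla_hy,SO(3)).
\]
Now $A-B=\sum_U\chi_U(A-A_U)$ and $\nabla_hB=\sum_U(A_U-A)\otimes\nabla_h\chi_U$. Therefore
\[
\delta^{-1}\|A-B\|_{L^2(\Omega')}+\|\nabla_hB\|_{L^2(\Omega')}\le C\Lambda .
\]
In particular, $\|B\|_{L^2(\Omega'\setminus\Omega)}\le C\Lambda$, and Poincar\'e's inequality on $\Omega'$ bounds $\|B\|_{H^1}$.
\end{proof}

\section{Properties of the three- and the one-dimensional model}\label{sec:properties}

\subsection{The three-dimensional model}

\begin{lemma}[Energy and dissipation in terms of the strain]\label{lem:3D}
\leavevmode
\begin{itemize}
\item[(i)] We have $\phi_h\ge\frac12\mathcal I_h-C$ on $\SSp_h$. For every $M$, $\sup_{y\in\SSp_{h,M}}\|\nabla_hy-\Id\|_\infty\to0$.
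\item[(ii)] Suppose that $\nabla_hy^h\to\Id$ and $\nabla_hw^h\to\Id$ uniformly, and put $\tilde E^h=E_h(w^h)$. Then
\begin{align}
\D_h(y^h,w^h)&=(1+o(1))\|\tilde E^h-E^h\|_D,\label{eq:TD}\\
\frac1{\eps^2}\int_\Omega W(\nabla_hy^h)&=\Big(\frac12+o(1)\Big)\|E^h\|_W^2,\label{eq:TW}\\
\frac1{\eps^2}\int_\Omega\big(W(\nabla_hw^h)-W(\nabla_hy^h)\big)&=\frac12\langle E^h+\tilde E^h,\tilde E^h-E^h\rangle_W\label{eq:TWW}\\
&\quad+o(1)\big(\|E^h\|_2+\|\tilde E^h\|_2\big)\|\tilde E^h-E^h\|_2 .\notag
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y^h\in\SSp_h$ have finite energy. Lemma \ref{lem:rigidity} gives $\|A^h\|_2\le C(1+\mathcal I_h(y^h))^{1/2}$. The same bound holds for $\|u^h_3\|_2$, because $\partial_1u^h_3=A^h_{31}$ and $u^h_3=\hat\xi_3$ on $\Gamma$. Young's inequality gives the first claim.

If $y^h\in\SSp_{h,M}$, it follows that $\|\nabla_hy^h-\Id\|_2\le C\eps/\delta\to0$. By (P) and \eqref{eq:scaling}, also $\|\nabla\nabla_hy^h\|_p\le\|\nabla_h^2y^h\|_p\le C$. As $W^{1,p}(\Omega)$ embeds compactly into $C(\overline\Omega)$, we conclude that $\nabla_hy^h\to\Id$ uniformly.

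(ii) For small symmetric matrices $X,Y$, put
\[
\hat W(X)=W(\sqrt{\Id+2X}),\qquad\hat D(X,Y)=D^2(\sqrt{\Id+2X},\sqrt{\Id+2Y}).
\]
By polar decomposition and frame indifference, $W(\nabla_hy^h)=\hat W(\eps E^h)$ and $D^2(\nabla_hw^h,\nabla_hy^h)=\hat D(\eps\tilde E^h,\eps E^h)$. Both $\eps E^h$ and $\eps\tilde E^h$ tend to zero uniformly.

The functions $\hat W$ and $\hat D$ are $C^2$ and nonnegative, and $\hat W(0)=0$, $\hat D(Y,Y)=0$. Hence their first derivatives vanish at these points. Since $\sqrt{\Id+2X}=\Id+X+O(|X|^2)$, the Hessians of $\hat W$ and $\hat D(\cdot,0)$ at zero are $Q_W$ and $2Q_D$. Thus the gradient of $\hat W-\frac12Q_W$ at $X$ is $o(|X|)$, which gives \eqref{eq:TW} and \eqref{eq:TWW}. Taylor expansion of $\hat D(\cdot,Y)$ at $Y$ gives $\hat D(X,Y)=Q_D(X-Y)+o(|X-Y|^2)$ as $X,Y\to0$, and \eqref{eq:TD} follows.
\end{proof}

\subsection{The one-dimensional model}
The maps $E_0$ and $\phi_0$ are continuous polynomials on $V$. Their derivatives are
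\[
E_0'(q)v=L_0(v)+r\xi_3'\eta_3'\,e_1\otimes e_1,\qquad\phi_0'(q)v=\langle E_0(q),E_0'(q)v\rangle_W-\int_If\eta_3 .
\]
We set $\|v\|_q=\|E_0'(q)v\|_D$.

\begin{lemma}[Distance and slope]\label{lem:1D}
\leavevmode
\begin{itemize}
\item[(i)] On $V_0$, the norm $\|\cdot\|_q$ is equivalent to that of $V$, uniformly for bounded $q$. The space $(\SSp_0,\D_0)$ is a complete metric space. Its bounded sets are bounded in $V$, and on each of them $\D_0$ is equivalent to the distance of $V$.
\item[(ii)] With both suprema taken over $V_0\setminus\{0\}$, or equivalently over $C_c^\infty(I;\R^4)\setminus\{0\}$,
\begin{equation}\label{eq:slope}
|\partial\phi_0|(q)=\sup_v\frac{-\phi_0'(q)v}{\|v\|_q},\qquad\frac12|\partial\phi_0|^2(q)=\sup_v\Big\{-\phi_0'(q)v-\frac12\|v\|_q^2\Big\}.
\end{equation}
\item[(iii)] Along a locally absolutely continuous curve $q$, the function $\phi_0(q)$ is locally absolutely continuous, and $|q'|=\|\dot q\|_q$ and $\frac{\rm d}{{\rm d}t}\phi_0(q)=\phi_0'(q)\dot q$ a.e. The slope $|\partial\phi_0|$ is a strong upper gradient.
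\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\|v\|_q^2=\int_IC^0_D(\eta_1'+r\xi_3'\eta_3')^2+\frac1{12}\int_I\big(C^0_D|\eta_2''|^2+C^0_D|\eta_3''|^2+C^*_D|\vartheta'|^2\big).
\]
By Poincar\'e's inequality, the second integral controls the norms of $\eta_2,\eta_3,\vartheta$, and the first then controls that of $\eta_1$. The constants depend only on a bound for $\|\xi_3\|_{H^2}$. Since $E_0$ is quadratic, $\D_0(q,\tilde q)=\|q-\tilde q\|_{(q+\tilde q)/2}$. In particular, $\|\xi_3-\tilde\xi_3\|_{H^2}\le C\D_0(q,\tilde q)$, and (i) follows.

Next, as $v\to0$ in $V_0$,
\[
\D_0(q,q+v)=\|v\|_q+O(\|v\|_V^2),\qquad\phi_0(q+v)-\phi_0(q)=\phi_0'(q)v+O(\|v\|_V^2).
\]
This gives the first formula in \eqref{eq:slope}. The second follows by optimizing over multiples of $v$.

By (i), a locally absolutely continuous curve is locally absolutely continuous in the Hilbert space $V$, hence differentiable a.e. The two expansions give the formulas in (iii). By \eqref{eq:slope}, the slope is lower semicontinuous, hence Borel, and $|\phi_0'(q)\dot q|\le|\partial\phi_0|(q)\|\dot q\|_q$.
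\end{proof}

\section{Passage to the one-dimensional limit}\label{sec:limit}

\subsection{Compactness and lower bounds}
Let $\mathcal H$ be the space of all $H\in L^2(\Omega;\R^{3\times3}_{\rm sym})$ whose only nonzero entries are $H_{11}$ and $H_{12}=H_{21}$, the latter being of the form $x_3d(x_1)$. It contains every $E_0(q)$ and every $E_0'(q)v$. We also put
\[
A_0(q)=\begin{pmatrix}0&0&-\xi_3'\\0&0&-\theta\\\xi_3'&\theta&0\end{pmatrix}.
\]

\begin{proposition}[Compactness]\label{prop:compact}
Let $y^h\in\SSp_{h,M}$. Then $E^h$ is bounded in $L^2$, and a subsequence satisfies $y^h\tos q$ for some $q\in\SSp_0$. Whenever $y^h\tos q$, we have $A^h\to A_0(q)$ in $L^2$ and
\begin{equation}\label{eq:weak}
\langle E^h,H\rangle_S\to\langle E_0(q),H\rangle_S\qquad\text{for all }H\in\mathcal H\text{ and }S=W,D .
\end{equation}
If, in addition, $E^h$ converges strongly in $L^2$, then $y^h\tor q$.
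\end{proposition}

\begin{proof}
The limits in the statement are determined by $q$, so we may pass to subsequences freely.

\emph{Step 1: The quadratic term.} By Lemma \ref{lem:3D}, $\mathcal I_h(y^h)$ and $\|E^h\|_2$ are bounded. Let $B^h$ be given by Lemma \ref{lem:rigidity}. We may assume that $E^h\rightharpoonup E$ in $L^2$, and that $B^h\to A$ weakly in $H^1$ and strongly in $L^4$. Then $A$ depends only on $x_1$, and $A^h\to A$ in $L^2$. Moreover,
\[
r_h\|A^h-B^h\|_4^2\le r_h\|A^h-B^h\|_\infty\|A^h-B^h\|_2\le C\big(\|\nabla_hy^h-\Id\|_\infty+\eps/\delta\big)\to0 .
\]
So $\sqrt{r_h}A^h\to\sqrt rA$ in $L^4$, and \eqref{eq:ALE} gives
\begin{equation}\label{eq:quad}
E^h-L^h\to\frac r2A^\top A\qquad\text{strongly in }L^2 .
\end{equation}
Hence $L^h\rightharpoonup L:=E-\frac r2A^\top A$. Since $\sym A^h=\delta L^h\to0$, the matrix $A$ is skew-symmetric.

\emph{Step 2: The displacement.} By \eqref{eq:ALE} and Korn's inequality for $u^h-u_{\hat q}$, we may assume that $u^h\rightharpoonup u$ in $H^1$. Then $u=u_{\hat q}$ on $\Gamma$ and $\sym\nabla u=L_{11}e_1\otimes e_1$. Again by \eqref{eq:ALE},
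\[
\nabla u^h_3=(A^h_{31},hA^h_{32},\delta A^h_{33})\to(A_{31},0,0),\qquad A^h_{21}=\frac\delta h\partial_1u^h_2\to0\qquad\text{in }L^2 .
\]
Thus $u^h_3$ converges strongly in $H^1$ to a function $\xi_3(x_1)$, and $A_{31}=\xi_3'$, $A_{21}=0$. The vanishing entries of $\sym\nabla u$ now give $u_2=\xi_2(x_1)$, and then $u_1=\xi_1(x_1)-x_2\xi_2'-x_3\xi_3'$. Integrating $u_1$ over $\omega$ against $1,x_2,x_3$, we see that $\xi_1,\xi_2',\xi_3'\in H^1(I)$. The boundary values of $\xi_1,\xi_2,\xi_3,\xi_2',\xi_3'$ are the prescribed ones, because $u=u_{\hat q}$ on $\Gamma$.

\emph{Step 3: The twist.} Let $\mu(s)=\frac18-\frac12s^2$, so that $\mu'(s)=-s$, $\mu(\pm\frac12)=0$, and $\int_{-1/2}^{1/2}\mu=\frac1{12}$. Integration by parts gives
\[
\theta^h=6\int_\omega\big(\mu(x_2)A^h_{32}-\mu(x_3)A^h_{23}\big)\to A_{32}=:\theta\qquad\text{in }L^2(I).
\]
Since $B^h$ does not depend on $x_3$, we also have
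\begin{align*}
(\theta^h)'&=6\int_\omega\Big(\frac{x_2}hA^h_{31}-\frac{x_3}\delta A^h_{21}\Big)\\
&=6\int_\omega\Big(\frac{\mu(x_2)}h\partial_2B^h_{31}+\frac{x_2}h(A^h-B^h)_{31}-\frac{x_3}\delta(A^h-B^h)_{21}\Big).
\end{align*}
This is bounded in $L^2(I)$ by Lemma \ref{lem:rigidity}. As $\theta^h=0$ on $\partial I$, we get $\theta^h\rightharpoonup\theta$ in $H^1_0(I)$. Thus $q=(\xi_1,\xi_2,\xi_3,\theta)\in\SSp_0$, $y^h\tos q$, and $A=A_0(q)$.

\emph{Step 4: The strain.} First, $E_{11}=\partial_1u_1+\frac r2|\xi_3'|^2=E_0(q)_{11}$. Next, by \eqref{eq:ALE} and the symmetry of the second derivatives of $u^h$,
\[
2\partial_3L^h_{12}=\partial_1(A^h_{23}-A^h_{32})+2\frac\delta h\partial_2L^h_{13}.
\]
Passing to the limit in distributions, we obtain $\partial_3E_{12}=\partial_3L_{12}=-\theta'$. So $E_{12}-E_0(q)_{12}$ does not depend on $x_3$. For $H\in\mathcal H$, condition \eqref{H} now gives
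\[
\langle E-E_0(q),H\rangle_S=C^*_S\int_\Omega\big(E_{12}-E_0(q)_{12}\big)\,x_3\,d(x_1)=0,
\]
which is \eqref{eq:weak}.

Finally, if $E^h$ converges strongly, then so does $\sym\nabla u^h$, by \eqref{eq:quad} and \eqref{eq:ALE}. Korn's inequality for $u^h-u$ gives $u^h\to u$ in $H^1$.
\end{proof}

\begin{lemma}[Lower bounds]\label{lem:lower}
Let $y^h,w^h\in\SSp_{h,M}$ with $y^h\tos q$ and $w^h\tos\tilde q$. Then
\[
\liminf_{h\to0}\phi_h(y^h)\ge\phi_0(q),\qquad\liminf_{h\to0}\D_h(y^h,w^h)\ge\D_0(q,\tilde q).
\]
If $\phi_h(y^h)\to\phi_0(q)$, then $y^h\tor q$.
\end{lemma}

\begin{proof}
By \eqref{eq:weak} with $H=E_0(q)$, we have $\|E^h\|_W^2=\|E_0(q)\|_W^2+\|E^h-E_0(q)\|_W^2+o(1)$. The force term converges and $P\ge0$, so \eqref{eq:TW} yields
\[
\phi_h(y^h)\ge\phi_0(q)+\tfrac12\|E^h-E_0(q)\|_W^2+o(1).
\]
This proves the first inequality and, by Proposition \ref{prop:compact}, the last assertion. The second inequality follows in the same way from \eqref{eq:TD} and \eqref{eq:weak} with $H=E_0(q)-E_0(\tilde q)$.
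\end{proof}

\subsection{Test fields}
One family of fields serves both for the initial data and for the slopes. Let $\mathcal N$ be the space of matrix fields
\[
N=\begin{pmatrix}0&b_1&0\\b_1&b_2&0\\0&0&b_3\end{pmatrix},\qquad b\in L^2(I;\R^3).
\]
Multiplying out, we see that for all $q,v\in V$,
\begin{equation}\label{eq:N}
N(q,v):=\xi_3'\eta_3'\,e_1\otimes e_1-\sym\big(A_0(q)^\top A_0(v)\big)\in\mathcal N .
\end{equation}

\begin{lemma}[Test fields]\label{lem:test}
Let $v\in C^\infty(\bar I;\R^3)\times C_c^\infty(I)$ and $N\in\mathcal N$. There are smooth fields $z^h=\eps\Delta^{-1}\psi^h$ with the following properties.
\begin{itemize}
\item[(i)] $\psi^h=u_v$ on $\Gamma$, $\psi^h\to u_v$ in $C^1(\overline\Omega)$, and $\frac6h\int_\omega(x_2\psi^h_3-x_3\psi^h_2)=\vartheta$.
\item[(ii)] $\frac1\eps\sym\nabla_hz^h\to L_0(v)+N$ in $L^2$, and $K^h:=\frac\delta\eps\nabla_hz^h\to A_0(v)$ uniformly.
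\item[(iii)] $\zeta\eps^{-2}\|\nabla_h^2z^h\|_p^p\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $b^h\in C_c^\infty(I;\R^3)$ converging to $b$ in $L^2$ so slowly that $\|b^h\|_{C^2}\le h^{-1/2}$. Set
\[
\psi^h=u_v+\big(-hx_2x_3\vartheta'+2hx_2b^h_1,\ \ -hx_3\vartheta+h^2x_2b^h_2,\ \ hx_2\vartheta+\delta^2x_3b^h_3\big).
\]
Then (i) is immediate, and $\frac1\eps\nabla_hz^h=\Delta^{-1}\nabla\psi^h\Delta^{-1}$ equals
\[
\begin{pmatrix}
L_0(v)_{11}-hx_2x_3\vartheta''+2hx_2(b^h_1)'&-\eta_2'/h-x_3\vartheta'+2b^h_1&-(\eta_3'+hx_2\vartheta')/\delta\\
\eta_2'/h-x_3\vartheta'+hx_2(b^h_2)'&b^h_2&-\vartheta/\delta\\
(\eta_3'+hx_2\vartheta')/\delta+\delta x_3(b^h_3)'&\vartheta/\delta&b^h_3
\end{pmatrix}.
\]
Since $\delta/h\to0$, this gives (ii). The entries of $K^h$ are polynomials in $hx_2$ and $\delta x_3$ whose coefficients are bounded in $C^1(\bar I)$. Hence $|\nabla_h^2z^h|\le C\eps/\delta$, and (iii) follows from \eqref{eq:scaling}.
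\end{proof}

\subsection{Lower semicontinuity of the slopes}
The next computation is the core of the proof.

\begin{proposition}[Difference quotients]\label{prop:quotient}
Let $y^h\in\SSp_{h,M}$ with $y^h\tos q$, and let $v\in C_c^\infty(I;\R^4)$. There are smooth fields $z^h$ vanishing on $\Gamma$ such that, for every null sequence $s_h>0$, the deformations $w^h=y^h+s_hz^h$ satisfy
\[
\frac{\D_h(y^h,w^h)}{s_h}\to\|v\|_q,\qquad\frac{\phi_h(w^h)-\phi_h(y^h)}{s_h}\to\phi_0'(q)v .
\]
\end{proposition}

\begin{proof}
Take $z^h$ from Lemma \ref{lem:test} with $N=rN(q,v)$. By \eqref{eq:ALE},
\[
H^h:=\frac{E_h(w^h)-E^h}{s_h}=\frac1\eps\sym\nabla_hz^h+r_h\sym\Big(\big(A^h+\tfrac{s_h}2K^h\big)^\top K^h\Big).
\]
Here $A^h\to A_0(q)$ in $L^2$ and $K^h\to A_0(v)$ uniformly. Therefore, by \eqref{eq:N},
\[
H^h\to L_0(v)+rN(q,v)+r\sym\big(A_0(q)^\top A_0(v)\big)=E_0'(q)v\qquad\text{strongly in }L^2 .
\]
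Since $\nabla_hw^h\to\Id$ uniformly, Lemma \ref{lem:3D}(ii) applies, and \eqref{eq:TD} gives the first limit.

For the second limit, we consider the three parts of the energy. By \eqref{eq:TWW}, and by \eqref{eq:weak} with $H=E_0'(q)v$,
\[
\frac1{s_h\eps^2}\int_\Omega\big(W(\nabla_hw^h)-W(\nabla_hy^h)\big)=\langle E^h,H^h\rangle_W+o(1)\to\langle E_0(q),E_0'(q)v\rangle_W .
\]
The quotient of the force terms is $-\int_\Omega f_h\psi^h_3\to-\int_If\eta_3$. Finally, put $\kappa=(\zeta/\eps^2)^{1/p}$. By (P) and H\"older's inequality,
\[
\frac\zeta{s_h\eps^2}\int_\Omega\big|P(\nabla_h^2w^h)-P(\nabla_h^2y^h)\big|\le C\big(\kappa\|\nabla_h^2y^h\|_p+\kappa\|\nabla_h^2z^h\|_p\big)^{p-1}\kappa\|\nabla_h^2z^h\|_p .
\]
The right-hand side tends to zero, by the bound on $\mathcal I_h(y^h)$ and Lemma \ref{lem:test}(iii).
\end{proof}

\begin{theorem}[Lower semicontinuity of slopes]\label{thm:slopes}
Let $y^h\in\SSp_{h,M}$ with $y^h\tos q$. Let either $\tau_h>0$ with $\tau_h\to0$, or $\tau_h=0$ for all $h$. Then
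\[
\liminf_{h\to0}g_{h,\tau_h}(y^h)\ge\frac12|\partial\phi_0|^2(q).
\]
\end{theorem}

\begin{proof}
Fix $v\in C_c^\infty(I;\R^4)\setminus\{0\}$, and let $z^h$ be as in Proposition \ref{prop:quotient}. If $\tau_h>0$, take $s_h=\tau_h$ and insert $w^h$ in the definition of $g_{h,\tau_h}$. This gives
\[
\liminf_{h\to0}g_{h,\tau_h}(y^h)\ge-\phi_0'(q)v-\tfrac12\|v\|_q^2 .
\]

Now let $\tau_h=0$. For fixed small $h$, we have $\D_h(y^h,y^h+sz^h)\to0$ as $s\to0$. By the definition of the slope, we can choose $s_h\in(0,h)$ such that either $\D_h(y^h,w^h)=0$ or
\[
\frac{\phi_h(y^h)-\phi_h(w^h)}{\D_h(y^h,w^h)}\le|\partial\phi_h|(y^h)+h .
\]
Since $\|v\|_q>0$, Proposition \ref{prop:quotient} excludes the first alternative for small $h$. It then gives $\liminf|\partial\phi_h|(y^h)\ge-\phi_0'(q)v/\|v\|_q$.

In both cases, we take the supremum over $v$ and use \eqref{eq:slope}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

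\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Initial data.} First let $q_0\in\SSp_0$ belong to $C^\infty(\bar I;\R^3)\times C_c^\infty(I)$. Apply Lemma \ref{lem:test} with $v=q_0$ and $N=\frac r2N(q_0,q_0)$, and set $y^h=\id_h+z^h\in\SSp_h$. Then $u^h\to u_{q_0}$ in $H^1$, the twist $\theta^h$ equals that of $q_0$, and $\nabla_hy^h\to\Id$ uniformly. By \eqref{eq:ALE} and \eqref{eq:N},
\[
E^h=\frac1\eps\sym\nabla_hz^h+\frac{r_h}2(K^h)^\top K^h\to E_0(q_0)\qquad\text{in }L^2 .
\]
So $\phi_h(y^h)\to\phi_0(q_0)$, by \eqref{eq:TW} and Lemma \ref{lem:test}(iii).

Such states are dense in $\SSp_0$, since the boundary values can be matched by polynomials. As $\phi_0$ is continuous and the convergence of $(u^h,\theta^h)$ just obtained is in norm, a diagonal argument proves (i).

\emph{Step 2: Compactness in time.} We prove (ii) and (iii) together, setting $\tau_h=0$ in case (iii). Let $m_h$ and $\underline y^h$ be as in Section \ref{sec:flows}. By \eqref{eq:EDI} and Lemma \ref{lem:3D}(i), all $y^h(t)$ and $\underline y^h(t)$ lie in $\SSp_{h,M}$ for one $M$, and $m_h$ is bounded in $L^2(0,\infty)$. By Proposition \ref{prop:compact}, we can pass to a subsequence such that $m_h\rightharpoonup m$ in $L^2(0,\infty)$ and $y^h(s)\tos q(s)$ for all rational $s\ge0$. Here $q(0)=q_0$.

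Let $t\ge0$, and let $\bar q$ be the limit of a further subsequence of $y^h(t)$. Lemma \ref{lem:lower} and \eqref{eq:speed} give $\D_0(q(s),\bar q)\le|\int_s^tm|$ for all rational $s\ge0$. Hence $\bar q$ is the limit of $q(s)$ as rational $s\to t$, and it does not depend on the further subsequence. Calling it $q(t)$, we obtain
\[
y^h(t)\tos q(t),\qquad\D_0(q(s),q(t))\le\int_s^tm\qquad\text{for all }0\le s\le t .
\]
So $q$ is locally absolutely continuous and $|q'|\le m$. For $t>0$, we have $\D_h(\underline y^h(t),y^h(t))\le\sqrt{\tau_h}\,\|m_h\|_{L^2}\to0$. By Proposition \ref{prop:compact} and Lemma \ref{lem:lower}, also $\underline y^h(t)\tos q(t)$.

\emph{Step 3: The energy balance.} Fix $t\ge0$. We pass to the limit in \eqref{eq:EDI}, using weak lower semicontinuity for $m_h$, and Theorem \ref{thm:slopes} with Fatou's lemma for $g_{h,\tau_h}(\underline y^h)\ge0$. This gives the first inequality in
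\begin{align*}
\limsup_{h\to0}\phi_h(y^h(t))&\le\phi_0(q_0)-\frac12\int_0^t\big(|q'|^2+|\partial\phi_0|^2(q)\big)\\
&\le\phi_0(q_0)-\int_0^t|\partial\phi_0|(q)\,|q'|\le\phi_0(q(t))\le\liminf_{h\to0}\phi_h(y^h(t)).
\end{align*}
The other three are Young's inequality, Lemma \ref{lem:1D}(iii), and Lemma \ref{lem:lower}. Hence equality holds throughout. In particular,
\[
\phi_0(q(t))+\frac12\int_0^t\big(|q'|^2+|\partial\phi_0|^2(q)\big)=\phi_0(q_0)\qquad\text{for all }t\ge0,
\]
so $q$ is a curve of maximal slope. Moreover, $\phi_h(y^h(t))\to\phi_0(q(t))$, and Lemma \ref{lem:lower} gives $y^h(t)\tor q(t)$. This proves (ii) and (iii) along a subsequence.

\emph{Step 4: Uniqueness.} Let $q$ be any curve of maximal slope for $\phi_0$. By Lemma \ref{lem:1D}(iii), for a.e.\ $t$ the velocity $\dot q$ maximizes the concave function $v\mapsto-\phi_0'(q)v-\frac12\|v\|_q^2$ in \eqref{eq:slope}. Therefore
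\[
\langle E_0'(q)\dot q,E_0'(q)v\rangle_D+\phi_0'(q)v=0\qquad\text{for all }v\in V_0,
\]
which is the weak form of \eqref{eq:1D}. The bilinear form in this equation depends polynomially on $q$, and it is uniformly coercive for bounded $q$ by Lemma \ref{lem:1D}(i). So the equation reads $\dot q=\mathcal F(q)$, where $\mathcal F\colon\SSp_0\to V_0$ is Lipschitz on bounded sets. By Gronwall's lemma, $q$ is determined by $q(0)$.

Steps 2 and 3 apply to every subsequence and always produce this same curve. Hence the whole sequence converges.
\end{proof}

\end{document}
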